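\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newcommand{\ot}{\otimes}
\newcommand{\tv}[1]{\underline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\title{Galois objects for arbitrary multiplier Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every multiplier Hopf algebra can be reflected across every Galois object: the object is bi-Galois for a unique second multiplier Hopf algebra. No unit, invariant functional or regularity is assumed. The two multiplier Hopf algebras have monoidally equivalent comodule categories, and each of the three properties just named passes from one to the other. The theorem thus contains both Schauenburg's construction for Hopf algebras and De Commer's construction for algebraic quantum groups. An example is included.
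\end{abstract}

\section{Introduction}

A \textit{Galois object} for a Hopf algebra $A$ is a non-commutative torsor: an algebra $X$ with a coaction $\alpha$ for which $x\ot y\mapsto (x\ot1)\alpha(y)$ is a bijection from $X\ot X$ to $X\ot A$. Schauenburg \cite{Sch1} proved that $X$ is then also a left Galois object for a unique second Hopf algebra $C$, the \textit{reflection} of $A$, in such a way that the two coactions commute. As a vector space, $C$ consists of the coinvariant elements of $X\ot X$.

Without a unit, $X\ot X$ may have no non-zero coinvariant elements. De Commer \cite{DC1}, building on \cite{VDZ1}, nevertheless constructed the reflection when $A$ is an \textit{algebraic quantum group}, that is, a regular multiplier Hopf algebra with a non-zero invariant functional. He first equips $X$ with invariant functionals and modular automorphisms, and then obtains $C$ from its dual. Neither of these two theorems contains the other. Later extensions also keep either the unit or the integrals. They treat Hopf algebroids \cite{HS} on the one hand, and locally compact quantum groups \cite{DC2} and measured quantum groupoids \cite{En} on the other.

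We show that all these hypotheses can be dropped. \textit{If $A$ is any multiplier Hopf algebra and $X$ is any right $A$-Galois object, there is a unique multiplier Hopf algebra $C$ for which $X$ is a $C$-$A$-bi-Galois object} (Theorem \ref{main}). As far as we know, this is new even for regular $A$.

\textit{The first part} is concerned with $X$ itself. The basic difficulty is that the natural constructions produce one-sided multipliers, whereas two-sided ones are needed. We overcome it by a finiteness property of arbitrary multiplier Hopf algebras: left local units can be found in the span of the translates of finitely many fixed elements (Proposition \ref{units}). From this we deduce that tensoring with $X$ trivializes every comodule. For Hopf algebras that is a case of Schneider's structure theorem \cite{Schn}, and for $X=A$ it is related to the fundamental theorem of Hopf modules, see \cite{BL}. We also obtain the Miyashita--Ulbrich action and the square of the antipode on $X$, which in \cite{DC1} come from modular theory.

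\textit{The second part} contains the construction of $C$. As in the work of Ulbrich \cite{Ulb} and Schauenburg, the Galois object gives a fibre functor, and we use it to transport the axioms to $C$. We then prove that $A$ and $C$ have monoidally equivalent comodule categories. We show that $C$ is unital, is regular, or has invariant functionals exactly when $A$ does, and that $^*$-structures can be reflected. Positivity of invariant functionals is not discussed.

\textit{The third part} gives an example with neither a unit nor an integral. \textit{The appendix} lists the known facts about multiplier Hopf algebras that we use.

Our conventions are as follows. The ground field $k$ is arbitrary. An algebra $X$ is associative, non-zero, non-degenerate and satisfies $X^2=X$. Its product is $m$ and its multiplier algebra is $M(X)$. We write $\iota$ for identity maps and use leg numbering. A subspace of $X$ \textit{contains left local units} if, for every finite set $P\subseteq X$, it has an element $e$ with $ey=y$ for all $y\in P$. Throughout, $(A,\Delta)$ is a multiplier Hopf algebra with counit $\varepsilon$, antipode $S:A\to M(A)$ and canonical bijections
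\[T_1(a\ot b)=\Delta(a)(1\ot b),\qquad T_2(a\ot b)=(a\ot 1)\Delta(b).\]
Sweedler notation only abbreviates tensors already known to be finite. For instance, $a_{(1)}\ot a_{(2)}b$ means $T_1(a\ot b)$.

\section{The structure of Galois objects without integrals}

\subsection*{\qquad\textit{Definitions}}

A \textit{right coaction} of $A$ on an algebra $X$ is a non-degenerate homomorphism $\alpha:X\to M(X\ot A)$ with $(\alpha\ot\iota)\alpha=(\iota\ot\Delta)\alpha$. Left coactions are defined similarly.

\begin{Def}
An algebra $X$ with a right coaction $\alpha$ is a \emph{right $A$-Galois object} if
\[V(x\ot y)=(x\ot 1)\alpha(y)=xy_{(0)}\ot y_{(1)}\]
defines a bijection $X\ot X\to X\ot A$. An algebra $X$ with a left coaction $\gamma$ of a multiplier Hopf algebra $C$ is a \emph{left $C$-Galois object} if $x\ot y\mapsto\gamma(x)(1\ot y)$ is a bijection $X\ot X\to C\ot X$. If both hold and $(\gamma\ot\iota)\alpha=(\iota\ot\alpha)\gamma$, then $X$ is a \emph{$C$-$A$-bi-Galois object}.
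\end{Def}

The Galois objects of \cite{Sch1} (over a field) and of \cite{DC1} satisfy this definition, and so does $(A,\Delta)$. We fix a right $A$-Galois object $X$.

We work with comodules in the form of corepresentations, cf.\ \cite{VDZ2,BL}. A \textit{comodule} is a vector space $N$ with a right $A$-linear bijection $U=U_N$ of $N\ot A$ such that
\begin{equation}\label{pent}
(T_1)_{23}U_{12}=U_{12}U_{13}(T_1)_{23}.
\end{equation}
Applying $\varepsilon$ to the last leg and cancelling $U$ and $T_1$ gives $(\iota\ot\varepsilon)U=\iota\ot\varepsilon$. A linear map $f:N\to N'$ is \textit{colinear} if $U_{N'}(f\ot\iota)=(f\ot\iota)U_N$. Comodules form a monoidal category $\mathrm{Com}(A)$, with $U_{N\ot N'}=(U_N)_{13}(U_{N'})_{23}$.

For a vector space $W$, we write $\tv W$ for the trivial comodule, with $U=\iota$. The flip $N\ot\tv W\to\tv W\ot N$ is colinear. The space $A$ is a comodule with $U_A=T_1$, and \eqref{pent} says that $U_N:N\ot A\to\tv N\ot A$ is colinear.

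\begin{Lem}\label{basic}
The formula $U_X(y\ot p)=\alpha(y)(1\ot p)$ makes $X$ a comodule. The maps $m:X\ot X\to X$ and $V:\tv X\ot X\to\tv X\ot A$ are colinear, $(\iota\ot\varepsilon)V=m$, and
\begin{equation}\label{Uinv}
(x\ot1)U_X^{-1}(y\ot p)=xy_{(0)}\ot S(y_{(1)})p=U_X^{-1}\big(\alpha(x)(y\ot p)\big).
\end{equation}
\end{Lem}

\begin{proof}
Note that $V(\eta(1\ot z))=V(\eta)\alpha(z)$ for $\eta\in X\ot X$ and $z\in X$. By coassociativity,
\[V_{12}\big(x\ot\alpha(y)(z\ot p)\big)=\big((T_1)_{23}V_{12}(x\ot y\ot p)\big)(\alpha(z)\ot1).\]
Apply $V_{12}^{-1}$ and cancel $z$. We find that $\alpha(y)(1\ot p)\in X\ot A$ and
\begin{equation}\label{VU}
V_{12}(U_X)_{23}=(T_1)_{23}V_{12}.
\end{equation}
Hence $X$ is a comodule and $V$ is colinear. The product is colinear because $\alpha$ is multiplicative.

Applying $\varepsilon$ to the last leg of $V(x\ot y)(1\ot p)=(x\ot1)U_X(y\ot p)$ gives $(\iota\ot\varepsilon)V=m$. Applying $\varepsilon$ to the middle leg of $V_{12}(U_X^{-1})_{23}=(T_1^{-1})_{23}V_{12}$ then gives the first equality in \eqref{Uinv}. The second follows from $U_X((x\ot1)\zeta)=\alpha(x)U_X(\zeta)$ for $\zeta\in X\ot A$.
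\end{proof}

We need a second comodule structure on $A$. Recall that $S(A)A=A$, and put
\[U_S(a\ot S(q)p)=a_{(2)}\ot S(qa_{(1)})p.\]
Multiplying the first leg by $c\in A$ shows that this is a well-defined right $A$-linear map, characterized by $U_S(a\ot p)(c\ot1)=a_{(2)}c\ot S(a_{(1)})p$.

\begin{Lem}\label{AS}
The map $U_S$ makes $A$ into a comodule $A^S$, and $V:X\ot\tv X\to X\ot A^S$ is colinear:
\begin{equation}\label{VS}
(U_X)_{13}(U_S)_{23}V_{12}=V_{12}(U_X)_{13}.
\end{equation}
\end{Lem}

\begin{proof}
Write $U_X(y\ot c)=\sum y_i\ot c_i$. By \eqref{VU},
\[\big((U_S)_{23}V_{12}(x\ot y\ot p)\big)(1\ot c\ot1)=\sum xy_{i(0)}\ot c_i\ot S(y_{i(1)})p.\]
By \eqref{Uinv}, $(U_X)_{13}$ sends this to $\sum\alpha(x)_{13}(y_i\ot c_i\ot p)$, which equals $\big(V_{12}(U_X)_{13}(x\ot y\ot p)\big)(1\ot c\ot1)$. This proves \eqref{VS}. Consequently $U_S$ is bijective, and $(U_X)_{13}(U_S)_{23}$ is a comodule structure on $X\ot A$. Since $U_X$ satisfies \eqref{pent}, it can be cancelled from the equation \eqref{pent} for this structure. What remains is \eqref{pent} for $U_S$.
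\end{proof}

We write $V^{-1}(x\ot a)=xa^{[1]}\ot a^{[2]}$. The algebra $M(A)$ acts on $X\ot X$ by $a\cdot\eta=V^{-1}((1\ot a)V(\eta))$, and for $a\in A$ we have
\[a\cdot(x\ot y)=xa^{[1]}\ot a^{[2]}y.\]

\subsection*{\qquad\textit{The existence of uniform local units}}

For a subspace $E$ of a comodule $N$, put
\[\langle E\rangle=\mathrm{span}\{(\iota\ot\omega)U_N(n\ot p)\mid n\in E,\ p\in A,\ \omega\in A^*\}.\]
A colinear map $f$ satisfies $f(\langle E\rangle)=\langle f(E)\rangle$. Moreover,
\begin{equation}\label{fin}
\dim x\langle E\rangle<\infty\qquad\textrm{for }x\in X\textrm{ and finite-dimensional }E\subseteq X.
\end{equation}
Indeed, $x\langle E\rangle$ lies in the span of the first legs of $V(x\ot E)$.

\begin{Prop}\label{units}
There is a finite-dimensional subspace $E\subseteq A$ such that $\langle E\rangle$ contains left local units for $A$.
\end{Prop}

\begin{proof}
Fix $b\in A$ with $\varepsilon(b)=1$, and put
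\[L=\langle kb\rangle,\qquad R=\mathrm{span}\{(\omega\ot\iota)T_2(p\ot b)\mid p\in A,\ \omega\in A^*\},\qquad E=bS(R).\]
Choose $v\in A$ with $bS(v)=b$. The space $Rv$ lies in the span of the second legs of $T_1(b\ot v)$. Hence $E=bS(Rv)$ is finite-dimensional.

\textit{The span $LS(R)$ contains left local units.} Take $c_1,\dots,c_n\in A$. For every $e\in A$,
\[(1\ot S(e))T_1^{-1}(b\ot c_j)=b_{(1)}\ot S(b_{(2)}e)c_j\in L\ot A.\]
Let $S(e)$ be a local unit for the second legs. We can then write $T_1^{-1}(b\ot c_j)=\sum_i b_i\ot c_{ij}$ with finitely many linearly independent $b_i\in L$. Choose $p\in A$ with $pb_i=b_i$ for all $i$, and $\omega_i\in A^*$ with $\omega_i(b_l)=\delta_{il}$. The elements $r_i=(\omega_i\ot\iota)T_2(p\ot b)$ of $R$ satisfy
\[S(r_i)c_j=(\omega_i\ot\iota)\big((p\ot1)T_1^{-1}(b\ot c_j)\big)=c_{ij}.\]
Therefore $\big(\sum_i b_iS(r_i)\big)c_j=mT_1^{-1}(b\ot c_j)=c_j$ for all $j$.

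\textit{We have $U_S(R\ot A)=R\ot A$.} If $p\ot a=\sum T_2(p_i\ot a_i)$, then
\[pb_{(1)}\ot ab_{(2)}\ot b_{(3)}=\sum T_2(p_i\ot a_ib_{(1)})\ot b_{(2)}\in A\ot A\ot R.\]
So $T_2(A\ot R)\subseteq A\ot R$. For $r\in R$ and $a,e\in A$, it follows that
\[T_2^{-1}(a\ot r)(S(e)\ot1)=aS(er_{(1)})\ot r_{(2)}\in A\ot R.\]
Taking for $S(e)$ a local unit, we get $T_2(A\ot R)=A\ot R$. Thus $(T_2)_{12}$ and $(T_1)_{13}$ both map $A\ot R\ot A$ onto itself. By \eqref{VS} for the Galois object $A$, so does $(U_S)_{23}$.

\textit{We have $LS(R)\subseteq\langle E\rangle$.} By Lemma \ref{AS}, the map
\[\mu=(\iota\ot\varepsilon)T_2^{-1}:A\ot A^S\to A,\qquad a\ot r\mapsto aS(r),\]
is colinear. Given $r\in R$ and $p\in A$, write $r\ot p=\sum U_S(r_i\ot p_i)$ with $r_i\in R$. Then
\[b_{(1)}S(r)\ot b_{(2)}p=\sum(\mu\ot\iota)(T_1)_{13}(U_S)_{23}(b\ot r_i\ot p_i)=\sum T_1(bS(r_i)\ot p_i),\]
and the last expression lies in $\langle E\rangle\ot A$.
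\end{proof}

We keep the notation $E$ for this subspace.

\begin{Cor}\label{unitsX}
There is a finite-dimensional subspace $E_X\subseteq X$ such that $\langle E_X\rangle$ contains left local units for $X$. If $A$ is unital, so is $X$.
\end{Cor}

\begin{proof}
Choose $x_0\in X$ and $\omega\in X^*$ with $\omega(x_0)=1$. The map $j(a)=\omega(x_0a^{[1]})a^{[2]}$ from $A$ to $X$ is colinear by Lemma \ref{basic}. If $e$ is a left local unit for the second legs of $V(x_0\ot y)$, then $e\cdot(x_0\ot y)=x_0\ot y$, so $j(e)y=y$. Hence we can take $E_X=j(E)$. If $A$ is unital, $j(1)$ is a left unit, and so a unit by non-degeneracy.
\end{proof}

\subsection*{\qquad\textit{The trivialization of comodules}}

By an \textit{intertwiner} we mean a colinear map $N\ot X\to N'\ot X$ which is right $X$-linear in the last leg.

\begin{Prop}\label{schur}
Every intertwiner $\tv W\ot X\to\tv{W'}\ot X$ is of the form $g\ot\iota$ for a unique linear map $g:W\to W'$.
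\end{Prop}

\begin{proof}
After choosing bases, it is enough to show that an intertwiner $f:X\to X$ is a scalar. Fix $x\neq0$ in $X$. The space $D=xf(\langle E_X\rangle)=x\langle f(E_X)\rangle$ is finite-dimensional by \eqref{fin}. So there is a finite set $P\subseteq X$ such that $d\in D$ and $dP=0$ imply $d=0$.

Choose a left local unit $e\in\langle E_X\rangle$ for $P$, and put $x'=xf(e)$. Given $y\in X$, choose a left local unit $e'\in\langle E_X\rangle$ for $P\cup\{y\}$. The element $xf(e')-x'$ of $D$ annihilates $P$, so it is zero. Thus $xf(y)=xf(e')y=x'y$ for every $y$. By colinearity,
\[V(x\ot f(y))(1\ot p)=(x\ot1)(f\ot\iota)U_X(y\ot p)=V(x'\ot y)(1\ot p)\]
for all $p\in A$. Hence $x\ot f(y)=x'\ot y$ for all $y$, and $f$ is a scalar.
\end{proof}

For a comodule $N$, let $F(N)=\wt N$ be the vector space of intertwiners $\xi:X\to N\ot X$. We study it by means of the bijection
\[\Theta_N=V_{23}^{-1}(U_N)_{13}V_{23}:\ N\ot\tv X\ot X\to\tv N\ot\tv X\ot X.\]
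Its three factors are colinear, and $(U_N)_{13}$ commutes with right multiplication by $1\ot\alpha(z)$ for $z\in X$. So $\Theta_N$ is an intertwiner. Since $m=(\iota\ot\varepsilon)V$, we have $(\iota\ot m)\Theta_N=\iota\ot m$.

If $\eta=e\cdot\eta$ with $e\in A$, and $U_N^{\pm1}(n\ot e)=\sum n_i\ot a_i$, then $\Theta_N^{\pm1}(n\ot\eta)=\sum n_i\ot a_i\cdot\eta$. In particular,
\begin{equation}\label{thA}
(\varepsilon\ot\iota\ot\iota)\Theta_A(a\ot\eta)=a\cdot\eta,\qquad(\varepsilon\ot\iota\ot\iota)\Theta_{A^S}(a\ot\eta)=S(a)\cdot\eta.
\end{equation}
Likewise, for any right $A$-Galois object $B$ and $u,b\in B$,
\begin{equation}\label{thB}
\begin{aligned}
(u\ot1\ot1)\Theta_B(b\ot\eta)&=ub_{(0)}\ot b_{(1)}\cdot\eta,\\
(u\ot1\ot1)\Theta_B^{-1}(b\ot\eta)&=ub_{(0)}\ot S(b_{(1)})\cdot\eta.
\end{aligned}
\end{equation}

\begin{Theorem}\label{triv}
For every comodule $N$, the map $\xi\ot y\mapsto\xi(y)$ is a bijection $\wt N\ot X\to N\ot X$. Its inverse is an intertwiner $Z_N:N\ot X\to\tv{\wt N}\ot X$. Moreover, there is a bijection $H_N:\wt N\ot X\to N\ot X$ such that
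\begin{equation}\label{fact}
\Theta_N=(H_N)_{12}(Z_N)_{13},\qquad H_N(\xi\ot x)(1\ot y)=(1\ot x)\xi(y).
\end{equation}
\end{Theorem}

\begin{proof}
With intertwiners as morphisms, $N\ot X$ is a retract of $N\ot\tv X\ot X$. Through $\Theta_N$ it is therefore a retract of some $\tv W\ot X$. By Proposition \ref{schur}, the corresponding idempotent has the form $g\ot\iota$, so $N\ot X\cong\tv{g(W)}\ot X$. By the same proposition, the intertwiners from $X$ to the latter space are the maps $y\mapsto w\ot y$ with $w\in g(W)$. So evaluation is bijective, and it is clearly an intertwiner.

Applying Proposition \ref{schur} to $\Theta_N(Z_N^{-1})_{13}$ gives $H_N$. The last identity follows from $(\iota\ot m)\Theta_N=\iota\ot m$.
\end{proof}

\subsection*{\qquad\textit{The translation map and the square of the antipode}}

So far $a^{[1]}\ot a^{[2]}$ has a meaning only when its first leg is multiplied from the left. We now multiply from the right. For algebraic quantum groups, the bijectivity below is derived in \cite{DC1} from the modular automorphism.

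\begin{Prop}\label{gamma}
There is a bijection $\Gamma:A\ot X\to X\ot X$ with
\[(1\ot x)\Gamma(a\ot w)=a^{[2]}\ot xa^{[1]}w\qquad\textrm{for all }x\in X.\]
We write $\Gamma(a\ot w)=a^{[2]}\ot a^{[1]}w$. One has $\Gamma=(\kappa\ot\iota)Z_{A^S}$ for a linear bijection $\kappa:F(A^S)\to X$.
\end{Prop}

\begin{proof}
By Lemmas \ref{basic} and \ref{AS}, the map
\[G:X\ot A^S\ot X\to\tv X\ot X,\qquad x\ot a\ot w\mapsto a^{[2]}\ot xa^{[1]}w,\]
is colinear. Fix $y\in X$. If $Z_A(a\ot y)=\sum\xi_i\ot y_i$, put $\Gamma_y(a\ot w)=\sum y_i\ot(\varepsilon\ot\iota)\xi_i(w)$. By \eqref{thA} and \eqref{fact},
\[(1\ot x)\Gamma_y(n)=G(x\ot n)(y\ot1)\qquad\textrm{for }n\in A^S\ot X.\]
The right side is colinear in $x\ot n$. This means that, for all $p\in A$,
\[\alpha(x)_{23}\Big((U_X)_{23}(\Gamma_y(n)\ot p)-(\Gamma_y\ot\iota)U_{A^S\ot X}(n\ot p)\Big)=0.\]
As $\alpha$ is non-degenerate, $\Gamma_y:A^S\ot X\to\tv X\ot X$ is an intertwiner.

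For $\zeta\in F(A^S)$, Proposition \ref{schur} now gives $t_y\in X$ with $\Gamma_y(\zeta(w))=t_y\ot w$ for all $w$. So $G(x\ot\zeta(w))(y\ot1)=t_y\ot xw$. Choose $x_0,w_0\in X$ and $\omega\in X^*$ with $\omega(x_0w_0)=1$, and put $\kappa(\zeta)=(\iota\ot\omega)G(x_0\ot\zeta(w_0))$. Then $t_y=\kappa(\zeta)y$ for all $y$, and hence $G(x\ot\zeta(w))=\kappa(\zeta)\ot xw$. Thus $\Gamma=(\kappa\ot\iota)Z_{A^S}$ satisfies the stated formula.

To prove bijectivity, we introduce the Miyashita--Ulbrich action $w\lhd a=(a^{[1]}w)a^{[2]}\in X$. Put $m_w(x\ot y)=xwy$. Then $m_{w\lhd a}(\eta)=m_w(a\cdot\eta)$, so $\lhd$ is a right action of $A$ on $X$. Define $\Lambda(w\ot a)=V(a^{[1]}w\ot a^{[2]})$. By \eqref{VU},
\begin{align*}
(x\ot1)\Lambda(w\ot a)(1\ot p)&=(m_w\ot\iota)(U_X)_{23}V_{12}^{-1}(x\ot a\ot p)\\
&=(m_wV^{-1}\ot\iota)(x\ot T_1(a\ot p)),
\end{align*}
and therefore
\begin{equation}\label{lam}
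\Lambda(w\ot a)(1\ot p)=(w\lhd a_{(1)})\ot a_{(2)}p.
\end{equation}
It follows that $D=kw+w\lhd\langle E\rangle$ is finite-dimensional. Choose finitely many $\eta_i\in X\ot X$ such that no non-zero $d\in D$ has $m_d(\eta_i)=0$ for all $i$. Choose $e\in\langle E\rangle$ with $e\cdot\eta_i=\eta_i$ for all $i$. Then $w\lhd e=w$.

So $X\lhd A=X$. Since $A$ has local units, the action identifies $X\ot_AA$ with $X$. By \eqref{lam}, $\Lambda$ is then the map $\iota\ot_AT_2$ on $X\ot_A(A\ot A)$, which is bijective. Hence $\Gamma$ and $\kappa$ are bijective.
\end{proof}

The next map is the $\theta_X$ of \cite{DC1}. For Hopf algebras it is Grunspan's map, see \cite{Sch2}.

\begin{Prop}\label{theta}
There is a homomorphism $\theta:X\to M(X)$ such that
\[S(a)\cdot(x\ot y)=x\theta(a^{[2]})\ot a^{[1]}y,\qquad\theta(a^{[2]})a^{[1]}y=\varepsilon(a)y.\]
If $A$ is regular, then $\theta$ is an automorphism of $X$, and $X^{\op}$ is a right $A^{\op}$-Galois object.
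\end{Prop}

\begin{proof}
Let $\zeta\in F(A^S)$. By \eqref{fact}, the maps $y\mapsto(\varepsilon\ot\iota)\zeta(y)$ and $x\mapsto(\varepsilon\ot\iota)H_{A^S}(\zeta\ot x)$ form a multiplier of $X$. We call it $\theta(\kappa(\zeta))$. The first formula follows from \eqref{thA} and \eqref{fact}, and the second from the definition of $Z_{A^S}$.

Applying $\Gamma$ twice gives a bijection $a\ot b\ot y\mapsto a^{[2]}\ot b^{[2]}\ot b^{[1]}a^{[1]}y$ onto $X\ot X\ot X$. From $(ab)\cdot\eta=a\cdot(b\cdot\eta)$ we get $\Gamma(ab\ot y)=a^{[2]}b^{[2]}\ot b^{[1]}a^{[1]}y$. Hence
\[\theta(a^{[2]}b^{[2]})b^{[1]}a^{[1]}y=\varepsilon(ab)y=\theta(a^{[2]})\theta(b^{[2]})b^{[1]}a^{[1]}y,\]
and $\theta$ is multiplicative.

Suppose $A$ is regular, so that $S$ is a bijection of $A$. By \eqref{Uinv},
\[\alpha(x)(y\ot1)=U_X(\iota\ot S)V(x\ot y),\qquad(1\ot a)\alpha(y)=(\iota\ot S^{-1})U_X^{-1}(y\ot S(a)).\]
The first identity shows that $X^{\op}$ is Galois. The second shows that $J(a\ot y)=V^{-1}((1\ot a)\alpha(y))$ is a bijection $A\ot X\to X\ot X$. Since $(x\ot1)J(a\ot y)=a\cdot(x\ot y)$, we get $(\theta\ot\iota)\Gamma=J(S\ot\iota)$. So $\theta$ is a bijection onto $X$.
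\end{proof}

\section{Reflecting a multiplier Hopf algebra}

\subsection*{\qquad\textit{The fibre functor}}

For a colinear map $f:N\to N'$, define $F(f)=\wt f$ by $\wt f(\xi)=(f\ot\iota)\xi$. Equivalently,
\begin{equation}\label{nat}
(\wt f\ot\iota)Z_N=Z_{N'}(f\ot\iota).
\end{equation}
In particular $F$ preserves surjections. By Theorem \ref{triv}, the associative pairing $\xi\ot\xi'\mapsto(\iota\ot\xi')\xi$ identifies $\wt N\ot\wt{N'}$ with $F(N\ot N')$, in such a way that
\begin{equation}\label{mon}
Z_{N\ot N'}=(Z_N)_{13}(Z_{N'})_{23}.
\end{equation}
Also $F(\tv W)=W$ and $Z_{\tv W}=\iota$. Thus $F$ is a strong monoidal functor to vector spaces, and it sends the flip $N\ot\tv W\to\tv W\ot N$ to the flip. We may therefore apply $F$ to any identity between colinear maps written in leg notation, provided the legs that are skipped are trivial comodules. This will be the case each time below.

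\subsection*{\qquad\textit{Construction of the reflected multiplier Hopf algebra}}

\begin{Lem}\label{mult}
Let $P,Q,R$ be algebras, and let $Z:P\ot R\to Q\ot R$ and $K:Q\ot P\to Q\ot R$ be linear bijections with
\begin{equation}\label{ZK}
(\iota\ot m)(K\ot\iota)=(m\ot\iota)(\iota\ot Z),\qquad Z(m\ot\iota)=(m\ot\iota)Z_{13}Z_{23}.
\end{equation}
Then there is a non-degenerate homomorphism $\rho:P\to M(Q\ot R)$ with $\rho(p)(1\ot r)=Z(p\ot r)$ and $(q\ot1)\rho(p)=K(q\ot p)$.
\end{Lem}

\begin{proof}
Put $\rho(p)(q\ot r)=Z(p\ot r)(q\ot1)$ and $(q\ot r)\rho(p)=(1\ot r)K(q\ot p)$. By the first identity, this is a multiplier satisfying the two formulas. The second identity says that $\rho$ is multiplicative. It is non-degenerate because $Z$ and $K$ are surjective.
\end{proof}

Let $(B,\alpha_B)$ be a second right $A$-Galois object, with Galois map $V_B$. We will need the cases $B=X$ and $B=A$. The space $\wt B$ has the associative product $F(m)$. Explicitly,
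\begin{equation}\label{prod}
(\xi\xi')(w)=\sum_l(u_l\ot1)\xi'(w_l)\qquad\textrm{if }\xi(w)=\sum_lu_l\ot w_l.
\end{equation}
Since $V_B:B\ot\tv B\to B\ot A^S$ is colinear, we can define a bijection
\[K_B=(\iota\ot\kappa)F(V_B):\ \wt B\ot B\to\wt B\ot X.\]

\begin{Lem}\label{key}
The space $\wt B$ is an algebra, and $Z_B$ and $K_B$ satisfy \eqref{ZK}.
\end{Lem}

\begin{proof}
The second identity of \eqref{ZK} is immediate from \eqref{nat} and \eqref{mon}. For the first, write $Z_B(b\ot y)=\sum\xi_i\ot y_i$. Compute $(u\ot1\ot1)\Theta_B(b\ot x\ot y)(1\ot w\ot1)$ by \eqref{thB} and by \eqref{fact}, and cancel $x$. The result is
\begin{equation}\label{star}
ub_{(0)}\ot b_{(1)}^{[1]}w\ot b_{(1)}^{[2]}y=\sum_i(u\ot1)\xi_i(w)\ot y_i.
\end{equation}
Now let $\xi(w)=\sum u_l\ot w_l$ and $F(V_B)(\xi\ot b)=\sum\xi'_j\ot\zeta_j$. By definition,
\[\sum_j(\iota\ot\zeta_j)\xi_j'(w)=\sum_lV_B(u_l\ot b)\ot w_l.\]
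Applying $\iota\ot\Gamma$ and flipping the last two legs gives
\[\sum_j\xi'_j(w)\ot\kappa(\zeta_j)=\sum_lu_lb_{(0)}\ot b_{(1)}^{[1]}w_l\ot b_{(1)}^{[2]}.\]
Multiply the last leg by $y$. By \eqref{star} and \eqref{prod}, the right side becomes $\sum_i(\xi\xi_i)(w)\ot y_i$. So
\[K_B(\xi\ot b)(1\ot y)=(\xi\ot1)Z_B(b\ot y),\]
which is the first identity.

If $\xi\wt B=0$, this identity gives $K_B(\xi\ot b)=0$ for all $b$, so $\xi=0$. If $\wt B\xi'=0$, then \eqref{prod} gives $(u\ot1)\xi'(w)=0$ for all $u$ and $w$, because the elements $\xi(w)$ span $B\ot X$. So $\xi'=0$. Finally, $\wt B\neq0$ by Theorem \ref{triv}, and $\wt B^2=\wt B$ since $F$ preserves surjections.
\end{proof}

Lemma \ref{mult} now provides a non-degenerate homomorphism $\gamma_B:B\to M(\wt B\ot X)$. The colinearity of $Z_B$ reads
\[(\iota\ot\alpha)(\gamma_B(b))\,\big(1\ot U_X(y\ot p)\big)=(\gamma_B\ot\iota)(\alpha_B(b))\,\big(1\ot U_X(y\ot p)\big),\]
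so it is equivalent to
\begin{equation}\label{comm}
(\iota\ot\alpha)\gamma_B=(\gamma_B\ot\iota)\alpha_B.
\end{equation}
Multiplying \eqref{comm} by $\xi\ot1\ot1$ on the left and by $1\ot1\ot p$ on the right shows that
\[K_B:\tv{\wt B}\ot B\to\tv{\wt B}\ot X\]
is colinear. This allows us to apply $F$ a second time.

Put $C=\wt X$. The bijections $\wt{Z_B}:\wt B\ot C\to\wt B\ot C$ and $\wt{K_B}:\wt B\ot\wt B\to\wt B\ot C$ again satisfy \eqref{ZK}. Hence they define a non-degenerate homomorphism
\[\rho_B:\wt B\to M(\wt B\ot C).\]
Equation \eqref{nat} for $f=K_B$, and its image under $F$, are
\begin{align}
(\wt{K_B}\ot\iota)(\iota\ot Z_B)&=(\iota\ot Z_X)(K_B\ot\iota),\label{co1}\\
(\wt{K_B}\ot\iota)(\iota\ot\wt{Z_B})&=(\iota\ot\wt{Z_X})(\wt{K_B}\ot\iota).\label{co2}
\end{align}

Take $B=X$, and put $\Delta_C=\rho_X$ and $\gamma=\gamma_X$. The canonical maps of $\Delta_C$ are the bijections $\wt{Z_X}$ and $\wt{K_X}$, and \eqref{co2} is the coassociativity axiom. So \textit{$(C,\Delta_C)$ is a multiplier Hopf algebra}. Equation \eqref{co1} says that $(\Delta_C\ot\iota)\gamma=(\iota\ot\gamma)\gamma$. The Galois map of $\gamma$ is the bijection $Z_X$, and $\gamma$ commutes with $\alpha$ by \eqref{comm}. So \textit{$X$ is a $C$-$A$-bi-Galois object}.

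For general $B$, equation \eqref{co2} says that $\rho_B$ is a coaction of $C$. Its Galois map is $\wt{K_B}$, so \textit{$\wt B$ is a right $C$-Galois object}.

\subsection*{\qquad\textit{Uniqueness of the bi-Galois structure}}

\begin{Prop}\label{unique}
Let $D$ be an algebra, and let $\Delta_D:D\to M(D\ot D)$ and $\gamma':X\to M(D\ot X)$ be non-degenerate homomorphisms with
\[(\Delta_D\ot\iota)\gamma'=(\iota\ot\gamma')\gamma',\qquad(\gamma'\ot\iota)\alpha=(\iota\ot\alpha)\gamma'.\]
Suppose that $Z'(x\ot y)=\gamma'(x)(1\ot y)$ is a bijection $X\ot X\to D\ot X$. Then there is a unique algebra isomorphism $\pi:C\to D$ with $(\pi\ot\iota)\gamma=\gamma'$, and it satisfies $\Delta_D\pi=(\pi\ot\pi)\Delta_C$.
\end{Prop}

\begin{proof}
As for \eqref{comm}, commutation with $\alpha$ means that $Z':X\ot X\to\tv D\ot X$ is an intertwiner. By Proposition \ref{schur}, $Z'=(\pi\ot\iota)Z_X$ for a unique linear bijection $\pi$. Both $Z'$ and $Z_X$ satisfy the second identity of \eqref{ZK}, so $\pi$ is multiplicative. Finally,
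\[(\Delta_D\pi\ot\iota)\gamma=(\iota\ot\gamma')\gamma'=((\pi\ot\pi)\Delta_C\ot\iota)\gamma.\]
Multiply the last leg by $y\in X$ and use that $Z_X$ is surjective.
\end{proof}

This completes the proof of our main result.

\begin{Theorem}\label{main}
Let $A$ be a multiplier Hopf algebra over a field, and let $X$ be a right $A$-Galois object. Then there exist a multiplier Hopf algebra $C$ and a left coaction $\gamma$ of $C$ on $X$ which make $X$ a $C$-$A$-bi-Galois object. The pair $(C,\gamma)$ is unique up to a unique isomorphism.
\end{Theorem}

\subsection*{\qquad\textit{Monoidal equivalence}}

We have seen that $Y=\wt A$ is a right $C$-Galois object. It serves as an inverse of $X$.

\begin{Theorem}\label{equiv}
The functor $F$ lifts to a monoidal equivalence $\mathrm{Com}(A)\to\mathrm{Com}(C)$. The reflection of $C$ across $Y$ is $A$.
\end{Theorem}

\begin{proof}
For an $A$-comodule $N$, put $U_{\wt N}=F(Z_N)$. This bijection of $\wt N\ot C$ is right $C$-linear, because $Z_N$ is right $X$-linear. By \eqref{mon}, equation \eqref{nat} for $f=Z_N$ reads
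\[(U_{\wt N})_{12}(Z_N)_{13}(Z_X)_{23}=(Z_X)_{23}(Z_N)_{12}.\]
Its image under $F$ is \eqref{pent}, so $\wt N$ is a $C$-comodule. The images of \eqref{nat} and \eqref{mon} under $F$ show that colinear maps and tensor products are preserved. Thus $F$ lifts to a strong monoidal functor. It preserves trivial comodules, and it sends $A$ to the comodule underlying the Galois object $Y$.

Let $F'$ and $Z'$ be the functor and the trivializations associated with $Y$, and let $A'=F'(Y)$ be the reflection of $C$. The bijection $U_N:N\ot A\to\tv N\ot A$ is colinear and right $A$-linear. Hence $F(U_N):\wt N\ot Y\to\tv N\ot Y$ is an invertible intertwiner for $Y$. By Proposition \ref{schur}, there is a unique identification of the vector spaces $F'F(N)$ and $N$ under which
\[Z'_{\wt N}=F(U_N).\]
This identification is natural and monoidal, since $U_N$ is natural in $N$ and $U_{N\ot N'}=(U_N)_{13}(U_{N'})_{23}$. It is the identity on trivial comodules.

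It follows that the product of $A'=F'F(A)$ is $F'F(m)=m$. Also, the $A'$-comodule structure on $F'F(N)$ is $F'(Z'_{\wt N})=F'F(U_N)=U_N$. For $N=A$, this says that $A'$ and $A$ have the same map $T_1$. So $A'=A$ as multiplier Hopf algebras, and $F'F$ is isomorphic to the identity of $\mathrm{Com}(A)$.

The same argument, applied to $Y$, shows that $F'$ has a left quasi-inverse as well. Hence $F'$ is an equivalence, and so is $F$.
\end{proof}

\subsection*{\qquad\textit{Concerning units, regularity and integrals}}

\begin{Theorem}\label{perm}
Each of the following properties holds for $A$ if and only if it holds for $C$:
\begin{enumerate}
\item[i)] having a unit;
\item[ii)] being regular;
\item[iii)] having a non-zero right invariant functional;
\item[iv)] having a non-zero left invariant functional.
\end{enumerate}
In particular, $C$ is a Hopf algebra, or an algebraic quantum group, exactly when $A$ is.
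\end{Theorem}

\begin{proof}
By Theorem \ref{equiv}, it is enough to pass from $A$ to $C$.

i) The algebra $X$ is unital by Corollary \ref{unitsX}, and its unit map $\tv k\to X$ is colinear. The image of this map under $F$ is a unit for $C$.

ii) We claim that
\begin{equation}\label{T3}
(1\ot v)\gamma(x)=(\iota\ot\theta^{-1})H_X^{-1}(x\ot\theta(v))\qquad\textrm{for all }x,v\in X.
\end{equation}
Put $z=\theta(v)$, and write $H_X^{-1}(x\ot z)=\sum c_i\ot z_i$. Compute $(u\ot1\ot1)\Theta_X^{-1}(x\ot z\ot y)$ once by \eqref{fact}, and once by \eqref{thB} and Proposition \ref{theta}. After flipping the last two legs, we get
\[\sum_i(u\ot1)c_i(y)\ot z_i=ux_{(0)}\ot x_{(1)}^{[1]}y\ot z\theta(x_{(1)}^{[2]}).\]
Take $w\in X$ and write $\gamma(x)(1\ot w)=\sum c'_j\ot w_j$. Multiply the last leg by $\theta(w)$. By \eqref{star}, the right side becomes $\sum_j(u\ot1)c_j'(y)\ot z\theta(w_j)$. Hence $\sum c_i\ot\theta^{-1}(z_i)w=\sum c'_j\ot vw_j$, which proves \eqref{T3}.

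So $x\ot v\mapsto(1\ot v)\gamma(x)$ is a bijection onto $C\ot X$. This means that $(C^{\op},\Delta_C,\gamma)$ satisfies the hypotheses of Proposition \ref{unique} for the $A^{\op}$-Galois object $X^{\op}$. Therefore $(C^{\op},\Delta_C)$ is isomorphic to the reflection of $A^{\op}$, and is a multiplier Hopf algebra.

iii) A right invariant functional is a colinear map $\psi:A\to\tv k$. If $\psi\neq0$, then the colinear functional $y\mapsto(\omega\ot\psi)V(x\ot y)$ on $X$ is non-zero for suitable $x\in X$ and $\omega\in X^*$. Its image under $F$ is a non-zero $C$-colinear map $C\to\tv k$.

iv) With the flipped coactions, $X^{\op}$ is an $A^{\op,\cop}$-$C^{\op,\cop}$-bi-Galois object. By uniqueness, $A^{\op,\cop}$ is a reflection of $C^{\op,\cop}$. Apply the equivalence in iii) to this pair.
\end{proof}

\subsection*{\qquad\textit{Concerning $^*$-structures}}

\begin{Theorem}
Let $k=\mathbb C$ and let $A$ be a regular multiplier Hopf $^*$-algebra. Suppose that $X$ is a $^*$-algebra and that $\alpha$ is a $^*$-homomorphism. Then $C$ has a unique $^*$-algebra structure for which $\gamma$ is a $^*$-homomorphism, and it makes $C$ a regular multiplier Hopf $^*$-algebra.
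\end{Theorem}

\begin{proof}
Let $D$ be the complex conjugate of $C^{\op}$, and let $j:C\to D$ be the canonical antilinear anti-isomorphism. Put $\Delta_D=(j\ot j)\Delta_Cj^{-1}$ and $\gamma'(x)=(j\ot{}^*)\gamma(x^*)$. By \eqref{T3}, Proposition \ref{unique} applies and gives $\pi:C\to D$. Define $c^*=\pi^{-1}j(c)$. This operation is antilinear and anti-multiplicative, and both $\Delta_C$ and $\gamma$ preserve it. Since the first legs of the elements $\gamma(x)(1\ot y)$ span $C$, the identity $\gamma(x^*)=\gamma(x)^*$ determines the operation and forces $c^{**}=c$.
\end{proof}

\section{An example}

We use a non-unital form of the bi-Galois objects for $U_q(\mathfrak{sl}_2)$ which go back to G\"unther \cite{Gun}, see also \cite{DC3}. Suppose $q\in k^\times$ is not a root of unity. For $\mu,\nu\in k$, let $\mathcal U_{\mu\nu}$ be the algebra with basis $f^ie^j1_p$, where $i,j\geq0$ and $p\in\mathbb Z$. Here the $1_p$ are orthogonal idempotents, and $e,f$ are multipliers with
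\[e1_p=1_{p+2}e,\qquad f1_p=1_{p-2}f,\qquad ef-fe=\mu t-\nu t^{-1},\qquad t=\sum_pq^p1_p.\]
These monomials do form a basis, since the rule for rewriting $ef$ has no overlaps. For $\lambda\in k$, a check of the relations shows that
\[\Delta(1_p)=\sum_s1_s\ot1_{p-s},\qquad\Delta(e)=e\ot t+1\ot e,\qquad\Delta(f)=f\ot1+t^{-1}\ot f\]
define a coassociative family of non-degenerate homomorphisms $\mathcal U_{\mu\nu}\to M(\mathcal U_{\mu\lambda}\ot\mathcal U_{\lambda\nu})$.

Filter the second leg by $i+j$. On the associated graded spaces, the map $x\ot y\mapsto(x\ot1)\Delta(y)$ becomes
\[x1_s\ot f^ie^j1_p\mapsto q^{-is}\,x1_s\ot f^ie^j1_{p-s},\]
so it is bijective. Filtering the first leg shows in the same way that $x\ot y\mapsto\Delta(x)(1\ot y)$ is bijective. Hence each $\mathcal U_{\nu\nu}$ is a multiplier Hopf algebra, and $\mathcal U_{\mu\nu}$ is a $\mathcal U_{\mu\mu}$-$\mathcal U_{\nu\nu}$-bi-Galois object.

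For $\nu=(q-q^{-1})^{-1}$, the algebra $A=\mathcal U_{\nu\nu}$ is Lusztig's modified form of $U_q(\mathfrak{sl}_2)$. It has no unit. It is not an algebraic quantum group either. Indeed, let $\psi$ be right invariant. The coefficient of $e1_0$ in $(\psi\ot\iota)T_1(f^ie^{j+1}1_p\ot1_0)$ is
\[(1+q^2+\dots+q^{2j})\,\psi(f^ie^j1_p).\]
This must vanish, so $\psi=0$.

By Theorem \ref{main}, the reflection of $A$ across $\mathcal U_{0\nu}$ is $\mathcal U_{00}$, in which $e$ and $f$ commute. By Theorem \ref{equiv}, the two have monoidally equivalent comodule categories. Tensoring everything with a Hopf algebra whose antipode is not bijective \cite{Tak} gives examples which are, in addition, not regular.

\section{Appendix}

\subsection*{\qquad\textit{Multipliers}}

A multiplier $z$ of an algebra $X$ is a pair of linear maps $y\mapsto zy$ and $x\mapsto xz$ on $X$ with $(xz)y=x(zy)$. A homomorphism $\rho:P\to M(Q)$ is non-degenerate if $\rho(P)Q=Q=Q\rho(P)$. It then extends uniquely to a unital homomorphism on $M(P)$. Expressions such as $(\alpha\ot\iota)\alpha$ refer to these extensions.

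\subsection*{\qquad\textit{Multiplier Hopf algebras}}

A multiplier Hopf algebra \cite{VD1} is an algebra $A$ with a homomorphism $\Delta:A\to M(A\ot A)$ such that $T_1$ and $T_2$ are bijections of $A\ot A$ and
\[(T_2\ot\iota)(\iota\ot T_1)=(\iota\ot T_1)(T_2\ot\iota).\]
Our standing assumption $A^2=A$ is automatic here. The map $\Delta$ is non-degenerate, and $(\Delta\ot\iota)\Delta=(\iota\ot\Delta)\Delta$. Reversing both product and coproduct gives a multiplier Hopf algebra $A^{\op,\cop}$. We use the following facts, whose proofs do not depend on the field.

\begin{enumerate}
\item There is a non-zero homomorphism $\varepsilon:A\to k$ with $(\varepsilon\ot\iota)\Delta=\iota=(\iota\ot\varepsilon)\Delta$ \cite{VD1}. In particular $mT_1^{-1}=\varepsilon\ot\iota$.
\item There is an anti-homomorphism $S:A\to M(A)$ \cite{VD1,BL} with
\begin{align*}
(c\ot1)T_1^{-1}(a\ot b)&=ca_{(1)}\ot S(a_{(2)})b,\\
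T_2^{-1}(a\ot b)(1\ot c)&=aS(b_{(1)})\ot b_{(2)}c.
\end{align*}
Hence $(\varepsilon\ot\iota)T_1^{-1}(a\ot b)=S(a)b$ and $(\iota\ot\varepsilon)T_2^{-1}(a\ot b)=aS(b)$, so that $S(A)A=A=AS(A)$.
\item Whether or not it is regular, $A$ has local units: for finitely many $a_i\in A$ there is $e\in A$ with $ea_i=a_i=a_ie$ \cite{VDZ2,VDV}. Together with 2, this also gives an $e\in A$ with $S(e)a_i=a_i=a_iS(e)$.
\item One calls $A$ \textit{regular} if $(A^{\op},\Delta)$ is a multiplier Hopf algebra. In that case $S$ is a bijection of $A$ \cite{VD1}.
\end{enumerate}

A functional $\psi$ is \textit{right invariant} if $(\psi\ot\iota)T_1(a\ot b)=\psi(a)b$ for all $a,b\in A$. A functional is \textit{left invariant} if it is right invariant for $A^{\op,\cop}$. An algebraic quantum group has non-zero functionals of both kinds \cite{VD2}.

\end{document}
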